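\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\since}{\mathbin{\mathsf{S}}}
\newcommand{\rel}{\mathbin{\mathsf{R}}}
\newcommand{\prel}{\mathbin{\overleftarrow{\mathsf{R}}}}
\newcommand{\fut}{\mathsf{F}}
\newcommand{\glob}{\mathsf{G}}
\newcommand{\once}{\mathsf{P}}
\newcommand{\hist}{\mathsf{H}}
\newcommand{\nex}{\mathsf{X}}
\newcommand{\Go}{\mathsf{Go}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\hop}{\mathsf{hop}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tptlu}{\ensuremath{\mathrm{TPTL}^{0,\infty}}}
\newcommand{\atau}{\ensuremath{\mathrm{ATA}^{0,\infty}}}
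\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}

\title{Satisfiability Checking of Unilateral TPTL with Past\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of unilateral Timed Propositional Temporal Logic (UPTL), with future and past modalities and any number of freeze variables. Its future fragment was known to be \pspace-complete, and the full logic was known to be decidable. We show that the full logic is \pspace-complete, over both finite and infinite timed words. The upper bound comes from a translation to timed automata with quadratically many clocks. It rests on the fact that a true formula can be verified by a strategy that has one bit of memory and never inspects the variables. We then show that unilateral constraints alone do not guarantee this bound. If subformulae may be shared, satisfiability stays in \pspace{} for one variable but is \expspace-complete for two. If recursion is allowed, it is undecidable. In particular, emptiness is undecidable for unilateral alternating timed automata with two clocks.
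\end{abstract}

\section{Introduction}

Timed Propositional Temporal Logic (TPTL) \cite{AH94} adds freeze quantifiers to Linear Temporal Logic (LTL). The quantifier $x.\varphi$ records the current time in $x$, and a constraint such as $T-x\le 3$ compares the recorded time with the time $T$ at which the constraint is evaluated. With past modalities, $T-x$ may be negative. For example,
\[
\glob\bigl(\neg \mathit{req}\vee x.\fut(\mathit{grant}\wedge y.\once(\mathit{check}\wedge T-x\ge -2\wedge T-y\ge -5))\bigr)
\]
asks that each request be followed by a grant, and the grant be preceded by a check. The check must occur no earlier than two units before the request and no earlier than five units before the grant. We use the pointwise semantics throughout.

Satisfiability of TPTL is undecidable over dense time. For metric logics, decidability is recovered by forbidding punctual intervals. This gives Metric Interval Temporal Logic (MITL), which is \expspace-complete \cite{AFH96}. For TPTL with past and a single variable, the stronger non-adjacency restriction gives another \expspace-complete logic \cite{nonadj}. Krishna, Madnani, Majumdar and Pandya \cite{KMMP23} found a restriction that works for any number of variables: the open constraints of each subformula must be all upper bounds or all lower bounds. They proved that the resulting future-only logic \tptlu{} is \pspace-complete, and asked about past modalities.

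Ho, Krishna, Madnani, Majumdar and Pandya \cite{HKMMP25} then proved that the logic with past, called UPTL, is decidable. They showed, by monadic decomposition, that it is effectively equivalent to its one-variable fragment and to MITL with past and Pnueli modalities. We are not aware of any previous elementary upper bound for UPTL.

Our main result, Theorem~\ref{thm:main}, is that UPTL is \pspace-complete. Thus past modalities, arbitrarily many variables and binary constants can be combined at the complexity of LTL. The proof does not use the results of \cite{KMMP23} or \cite{HKMMP25}.

The main difficulty is that an obligation can move back and forth along the word while carrying several frozen times. The one-way configurations of \cite{KMMP23} are therefore not available. On infinite words, moreover, infinitely many obligations may pass through one position, with none of them the hardest. We show that the obligations of each subformula can nevertheless be bounded by two monotone functions of the position. As a result, all choices in the evaluation of a formula can be made without looking at the variables. Two ingredients are borrowed. Keeping only the hardest of several one-sided obligations goes back to \cite{AFH96} and is central to \cite{Ho19,KMMP23}. Guessing a strategy together with summaries of its loops is the method of Shepherdson \cite{Shep59} and Vardi \cite{Vardi98} for two-way automata.

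It is natural to hope that the \pspace{} bound depends only on the constraints being unilateral, and not on the syntax being a tree. In \cite{KMMP23} it is proved for unilateral alternating timed automata (\atau) that either have one clock, or are very weak and tree-shaped. We show that the hope is false, and locate where it fails.

\begin{center}
\begin{tabular}{l|l|l}
Syntax graph & One variable & Two or more variables\\ \hline
Tree (Theorem~\ref{thm:main}) & \pspace-complete & \pspace-complete\\
Acyclic (Theorem~\ref{thm:dag}) & \pspace-complete & \expspace-complete\\
Cyclic, finite words (Theorem~\ref{thm:rec}) & undecidable & undecidable
\end{tabular}
\end{center}

The lower bounds in the last column use no past modalities. Undecidability was known for two-clock alternating timed automata \cite{LW08,OW07} and for two-way one-clock ones \cite{twoway}, but without the unilateral restriction.

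Section~\ref{sec:prelim} defines the logic. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:limits} treats sharing and recursion, with the one-variable cases deferred to the appendix. Section~\ref{sec:disc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\textbf{Timed Words.} A timed word over a finite alphabet $\Sigma$ is a non-empty finite or infinite sequence $\rho=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\ldots$ with $\sigma_i\in\Sigma$ and real time stamps $0\le\tau_1\le\tau_2\le\cdots$. In an infinite word the time stamps are unbounded. The set of positions is $\dom(\rho)$.

\medskip\noindent
\textbf{TPTL with Past.} Formulae are in negation normal form:
\[
\varphi::=\top\mid\bot\mid a\mid\neg a\mid T-x\sim c\mid x.\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid
\varphi\until\varphi\mid\varphi\since\varphi\mid\varphi\rel\varphi\mid\varphi\prel\varphi ,
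\]
where $a\in\Sigma$, ${\sim}\in\{<,\le,>,\ge\}$ and $c\in\mathbb Z$. A constraint on $x$ is \emph{open} in a formula if it is not in the scope of a quantifier for $x$ within that formula. The variable $x$ is then \emph{free}. A formula is \emph{closed} if it has no free variable, and \emph{open} otherwise.

A \emph{valuation} of a formula maps its free variables to positions. When a valuation is passed to a subformula, we silently restrict it to the free variables of that subformula. Fix $\rho$. The atom $a$ holds at $(i,\nu)$ if $\sigma_i=a$. The constraint $T-x\sim c$ holds at $(i,\nu)$ if $\tau_i-\tau_{\nu(x)}\sim c$. The formula $x.\alpha$ holds at $(i,\nu)$ if $\alpha$ holds at $(i,\nu[x\leftarrow i])$. The Boolean connectives are as usual.

We call a formula $\theta$ of one of the following four forms a \emph{modality}.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\theta$ & direction $d$ & $\Go(\theta)$ & $\Stop(\theta)$ & strength\\ \hline
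$\alpha\until\beta$ & $+1$ & $\{\alpha\}$ & $\{\beta\}$ & strong\\
$\alpha\since\beta$ & $-1$ & $\{\alpha\}$ & $\{\beta\}$ & strong\\
$\alpha\rel\beta$ & $+1$ & $\{\beta\}$ & $\{\alpha,\beta\}$ & weak\\
$\alpha\prel\beta$ & $-1$ & $\{\beta\}$ & $\{\alpha,\beta\}$ & weak
\end{tabular}
\end{center}
A position $j$ is \emph{beyond} $i$ if $d(j-i)>0$. A set of formulae holds if all its members do. Then $\theta$ holds at $(i,\nu)$ if one of the following is true:
\begin{itemize}
\item $\Stop(\theta)$ holds at $(j,\nu)$ for some $j$ beyond $i$, and $\Go(\theta)$ holds at $(k,\nu)$ for all $k$ strictly between $i$ and $j$;
\item $\theta$ is weak, and $\Go(\theta)$ holds at $(k,\nu)$ for all $k$ beyond $i$.
\end{itemize}
These are the strict Until and Since and their duals. We write $\fut\beta=\top\until\beta$, $\glob\beta=\bot\rel\beta$, $\nex\beta=\bot\until\beta$, $\once\beta=\top\since\beta$ and $\hist\beta=\bot\prel\beta$. The language $L(\varphi)$ of a closed formula consists of the words in which it holds at position~1.

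\medskip\noindent
\textbf{Size of a Formula.} The size is the number of nodes of the syntax tree plus the total length of the constants, written in binary.

\medskip\noindent
\textbf{Timed Automata.} We use non-deterministic timed automata, with final locations on finite words and B\"uchi acceptance on infinite words. Emptiness reduces to (B\"uchi) reachability in the region automaton \cite{AD94}. A state of the region automaton consists of a location and a number of bits polynomial in the number of clocks and the length of the constants.

\subsection{Unilateral formulae}

A formula has \emph{type $\le$} if all its open constraints use $<$ or $\le$. It has \emph{type $\ge$} if they all use $>$ or $\ge$. Closed formulae have both types. UPTL consists of the formulae in which every subformula has a type. We will often use the fact that \emph{each child of an open formula is closed or has the same type as its parent}. For $x.\alpha$ this holds because an open constraint of $x.\alpha$ is also open in $\alpha$.

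Without past modalities, $T-x$ is never negative, so $T-x\le u$ means $T-x\in[0,u]$. The future fragment of UPTL is thus \tptlu. Here we read the right-sided intervals of \cite{KMMP23} as upper bounds only, as the simulation argument of that paper does. Exchanging every operator with its dual shows that UPTL is closed under negation, with no increase in size.

\section{Satisfiability Checking for UPTL}\label{sec:main}

\begin{theorem}\label{thm:main}
Satisfiability checking for UPTL is \pspace-complete, over finite and over infinite timed words. Moreover, the language of a closed formula with $n$ nodes is accepted by a timed automaton with $O(n^2)$ clocks and $2^{O(n^3)}$ locations.
\end{theorem}

Hardness is inherited from LTL \cite{SC85}. The upper bound takes three steps. (1)~We define \emph{plans}, which resolve the choices in a formula without reference to valuations, and show that they are sound. (2)~We show that every true formula has a plan. (3)~We build a timed automaton that guesses a plan and checks it.

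Our running example is $\varphi_0=\glob\,x.\hist\,\fut(a\wedge T-x\ge1)$. On infinite words it says that $a$ occurs infinitely often.

\subsection{Ordering Valuations}

Fix a word $\rho$ and a UPTL formula $\theta$. Let $\le$ denote the pointwise order on valuations. We write $\nu\sqsubseteq\nu'$, and say that $\nu'$ is \emph{at least as hard} as $\nu$, if $\theta$ has type $\ge$ and $\nu\le\nu'$, or $\theta$ has type $\le$ and $\nu'\le\nu$. A closed formula has only the empty valuation.

If $\rho$ is infinite and $\theta$ has type $\ge$, we also allow variables to take the value $\infty$. A valuation that does not use $\infty$ is \emph{ordinary}. For a valuation $\nu$ that is not ordinary, ``$\theta$ holds at $(i,\nu)$'' means that $\theta$ holds at $(i,\nu')$ for every ordinary $\nu'\le\nu$. For a non-empty chain $\Gamma$ of valuations, $\bigsqcup\Gamma$ is its pointwise supremum in type $\ge$ and its pointwise minimum in type $\le$.

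\begin{proposition}\label{prop:basic}
The following statements hold for all valuations, ordinary or not.
\begin{enumerate}
\item[(i)] If $\theta$ holds at $(i,\nu')$ and $\nu\sqsubseteq\nu'$, then $\theta$ holds at $(i,\nu)$.
\item[(ii)] Every ordinary $\nu\sqsubseteq\bigsqcup\Gamma$ satisfies $\nu\sqsubseteq\nu'$ for some $\nu'\in\Gamma$. Hence $\theta$ holds at $(i,\bigsqcup\Gamma)$ iff it holds at $(i,\nu')$ for all $\nu'\in\Gamma$.
\item[(iii)] If $\alpha\vee\beta$ holds at $(i,\nu)$, then $\alpha$ or $\beta$ holds at $(i,\nu)$.
\item[(iv)] If a modality $\theta$ holds at $(j-d,\nu)$ and $\Stop(\theta)$ fails at $(j,\nu)$, then $\Go(\theta)$ and $\theta$ hold at $(j,\nu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For ordinary valuations, (i) follows by induction on $\theta$, and the general case follows by definition. Item (ii) holds because positions are integers, there are finitely many variables, and $\Gamma$ is a chain. Items (iii) and (iv) are immediate for ordinary $\nu$. If one of them failed for a non-ordinary $\nu$, two formulae would fail for two ordinary valuations below $\nu$. By (i), both would fail for the maximum of these valuations, contradicting the ordinary case.
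\end{proof}

\subsection{Plans}\label{sec:plans}

For a modality and a set $M$ of positions, let $\Scan_M(i)$ be the set of positions $j$ beyond $i$ such that no element of $M$ lies strictly between $i$ and $j$. These are the positions visited by a scan that starts at $i$ and stops at the first element of $M$ it meets.

A \emph{plan} on $\rho$ assigns the following data to each node $\theta$ of the syntax tree:
\begin{itemize}
\item two sets of positions $M^0_\theta$ and $M^1_\theta$, one for each \emph{level} $\ell\in\{0,1\}$;
\item a flag that says whether $\theta$ is \emph{demoting};
\item a set $C_\theta$ of positions, called \emph{checkpoints}, and a set $Z_\theta$ of free variables of $\theta$. The set $C_\theta$ is either empty or infinite, and it is empty unless $\theta$ is an Until of type $\ge$.
\end{itemize}

We define by induction on $\theta$ when the plan \emph{proves} a tuple $(\theta,\ell,i,\nu)$ with $\nu$ ordinary. If $\theta$ is demoting, first replace $\ell$ by $0$. Then:
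\begin{itemize}
\item If $\theta$ is a leaf, it must hold at $(i,\nu)$.
\item If $\theta=\alpha\wedge\beta$, the plan must prove $(\alpha,\ell,i,\nu)$ and $(\beta,\ell,i,\nu)$.
\item If $\theta=\alpha\vee\beta$, it must prove $(\alpha,\ell,i,\nu)$ if $i\in M^\ell_\theta$, and $(\beta,\ell,i,\nu)$ otherwise.
\item If $\theta=x.\alpha$, it must prove $(\alpha,\ell,i,\nu[x\leftarrow i])$.
\item If $\theta$ is a modality, put $M=M^\ell_\theta$ and $S=\Scan_M(i)$. There are three conditions.
\begin{enumerate}
\item[(P1)] For each $j\in S$, the plan proves $(\gamma,\ell,j,\nu)$ for all $\gamma\in\Stop(\theta)$ if $j\in M$, and for all $\gamma\in\Go(\theta)$ if $j\notin M$.
\item[(P2)] For each $c\in S\cap C_\theta$, the plan proves $(\beta,1,c',\nu[Z_\theta\leftarrow c])$. Here $\theta=\alpha\until\beta$, and $c'$ is the next checkpoint after $c$.
\item[(P3)] $S$ meets $M$, or $\theta$ is weak, or $C_\theta\ne\emptyset$.
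\end{enumerate}
\end{itemize}

\begin{lemma}\label{lem:sound}
If a plan proves $(\theta,\ell,i,\nu)$, then $\theta$ holds at $(i,\nu)$.
\end{lemma}
\begin{proof}
We use induction on $\theta$. The only case that does not follow directly from the semantics is $\theta=\alpha\until\beta$ with $S\cap M=\emptyset$ and $C_\theta$ infinite. By (P1), $\alpha$ holds at $(j,\nu)$ for all $j>i$. Take a checkpoint $c$ larger than $i$ and than all values of $\nu$. By (P2), $\beta$ holds at $(c',\nu[Z_\theta\leftarrow c])$. Since $\beta$ has type $\ge$ and $\nu\le\nu[Z_\theta\leftarrow c]$, it holds at $(c',\nu)$.
\end{proof}

In $\varphi_0$, the subformula $\fut(a\wedge T-x\ge1)$ is required at position~1 for arbitrarily large values of $x$. No single stopping position serves them all. A plan instead never stops this scan. It takes $Z_\theta=\{x\}$, and takes as checkpoints infinitely many $a$-positions that are at least one time unit apart.

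\subsection{Bounding the Memory of a Plan}

\subsubsection{Intuition}

A plan must make the same choice for all valuations that reach a node at a given position and level. This is harmless if one valuation bounds them all and still makes the formula true. We maintain such a bound as a \emph{non-decreasing function of the position}. That property survives a freeze quantifier, since the new coordinate is the position itself. Lemma~\ref{lem:stops} shows that it also survives a modality in either direction.

Checkpoints break the property, because they replace the value $\infty$ by finite values at later positions. We put these new obligations on level~1. One might expect every Until to need a further level. This does not happen, because level~1 eventually dominates level~0 and can supply checkpoints for both. If infinitely many level-1 obligations return to a fixed position, the two levels merge again.

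\subsubsection{Bounding Lemmas}

A \emph{demand function} for $\theta$ is a partial function $f$ from positions to valuations such that $\theta$ holds at $(i,f(i))$ for all $i\in\dom f$. It is \emph{monotone} if $i\le i'$ implies $f(i)\le f(i')$.

\begin{lemma}\label{lem:stops}
Let $\theta$ be a modality, and let $f$ be a demand function for $\theta$ whose values form a chain. There is a set $M$ of positions such that, with
\[
K=\bigcup_{i\in\dom f}\Scan_M(i),\qquad g(j)=\bigsqcup\{f(i): j\in\Scan_M(i)\}\quad(j\in K),
\]
we have $M\subseteq K$ and the following.
\begin{enumerate}
\item[(a)] $\Stop(\theta)$ holds at $(j,g(j))$ for $j\in M$, and $\Go(\theta)$ holds at $(j,g(j))$ for $j\in K\setminus M$.
\item[(b)] If $f$ is monotone, so is $g$.
\item[(c)] Suppose that $\theta$ is strong and that some $i\in\dom f$ has no element of $M$ beyond it. Then $\rho$ is infinite and $\theta=\alpha\until\beta$ is open and of type $\ge$. Moreover, for every ordinary $\nu\le\sup_{j>i}g(j)$, the formula $\beta$ holds at $(j,\nu)$ for infinitely many $j$.
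\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in\dom f$, let $I_i$ be the set of positions $j$ beyond $i$ such that $\Stop(\theta)$ fails at $(k,f(i))$ for all $k$ strictly between $i$ and $j$. Define
\[
K=\bigcup_i I_i,\qquad g(j)=\bigsqcup\{f(i):j\in I_i\},\qquad M=\{j\in K:\Stop(\theta)\text{ holds at }(j,g(j))\}.
\]
We will see that $K$ and $g$ agree with those in the statement. By Proposition~\ref{prop:basic}(iv), $\theta$ holds at $(j-d,f(i))$ whenever $j\in I_i$. Hence
\begin{equation}\label{eq:pending}
\theta\text{ holds at }(j-d,g(j))\text{ for all }j\in K.
\end{equation}
Together with Proposition~\ref{prop:basic}(iv), this gives (a).

Let $j\in K\setminus M$, and suppose $j+d$ is a position. By Proposition~\ref{prop:basic}(ii), $\Stop(\theta)$ fails at $(j,f(i_0))$ for some $i_0$ with $j\in I_{i_0}$. Every $i$ with $j\in I_i$ and $f(i_0)\sqsubseteq f(i)$ then has $j+d\in I_i$. As the values of $f$ form a chain, these $i$ already determine $g(j)$. Therefore
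\begin{equation}\label{eq:harder}
j+d\in K\quad\text{and}\quad g(j)\sqsubseteq g(j+d).
\end{equation}

If $j\in I_i$, then $\Stop(\theta)$ fails at $(k,g(k))$ for every $k$ strictly between $i$ and $j$, so $j\in\Scan_M(i)$. Conversely, let $j\in\Scan_M(i)$. We have $i+d\in I_i$, so repeated use of \eqref{eq:harder} gives $j\in K$ and $f(i)\sqsubseteq g(j)$. The two definitions of $K$ and $g$ thus agree.

For (b), let $j<j'$, $j\in I_i$ and $j'\in I_{i'}$. If $i\le i'$, then $f(i)\le f(i')$. If $i'<i$, there are two cases.
\begin{itemize}
\item If $d=+1$, then $i'<i<j<j'$, so $j\in I_{i'}$. In type $\ge$ we also have $j'\in I_i$, because $f(i)$ is at least as hard as $f(i')$.
\item If $d=-1$, then $j<j'<i'<i$, so $j'\in I_i$. In type $\le$ we also have $j\in I_{i'}$, because $f(i')$ is at least as hard as $f(i)$.
\end{itemize}
So in type $\ge$ we always have $f(i)\le g(j')$, and we take the supremum over $i$. In type $\le$ we always have $g(j)\le f(i')$, and we take the minimum over $i'$. In both types $g(j)\le g(j')$.

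For (c), every position beyond $i$ lies in $K\setminus M$. By \eqref{eq:pending} and Proposition~\ref{prop:basic}(iv), $\theta$ holds at $(j,g(j))$ for each such $j$, and it also holds at $(i,f(i))$. A strong modality cannot hold at the last position in its direction. So $\rho$ is infinite and $\theta=\alpha\until\beta$. By \eqref{eq:harder}, $g(j)\sqsubseteq g(j+1)$ for all $j>i$.

If $\theta$ had type $\le$, then $g(j)$ would eventually be a constant ordinary valuation. By \eqref{eq:pending}, $\beta$ would hold for this valuation at a later position, which would then belong to $M$. Hence $\theta$ is open and of type $\ge$. Finally, an ordinary $\nu\le\sup_{j>i}g(j)$ satisfies $\nu\le g(j)$ for all large $j$. By \eqref{eq:pending}, $\theta$ holds at $(j-1,\nu)$ for all large $j$. So $\beta$ holds at $(j,\nu)$ for infinitely many $j$.
\end{proof}

A pair $(f_0,f_1)$ of monotone demand functions for $\theta$ is \emph{admissible} if $f_1$ is empty, or if all of the following hold:
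\begin{itemize}
\item $\theta$ has type $\ge$ (it may be closed);
\item $f_1$ has an infinite domain and ordinary values;
\item $f_0(i)\le f_1^*$ for all $i\in\dom f_0$, where $f_1^*=\sup_j f_1(j)$.
\end{itemize}
The next lemma is the main technical result.

\begin{lemma}\label{lem:complete}
Let $(f_0,f_1)$ be admissible for $\theta$. There is a plan on the subtree of $\theta$ that proves
\begin{itemize}
\item $(\theta,0,i,\nu)$ for every $i\in\dom f_0$ and every ordinary $\nu\sqsubseteq f_0(i)$, and
\item $(\theta,1,i,\nu)$ for all but finitely many $i\in\dom f_1$ and every ordinary $\nu\sqsubseteq f_1(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\theta$. We give each child an admissible pair and combine the resulting plans, which live on disjoint subtrees. If the level-1 function given to a child has a finite domain, we replace it by the empty function. This only adds finitely many exceptional positions. Note also that a monotone function has the same supremum on every infinite subset of its domain.

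\emph{Demotion.} Suppose that $f_1$ is non-empty and that there is an $N$ such that
\begin{equation}\label{eq:demote}
\theta\text{ holds at }(i,f_1^*)\text{ for all }i\ge N\text{ in }\dom f_0\cup\dom f_1.
\end{equation}
Put $f(i)=f_1^*$ for these $i$, and $f(i)=f_0(i)$ for $i<N$ in $\dom f_0$. By admissibility, $f$ is a monotone demand function. A plan for $(f,\emptyset)$, with $\theta$ declared demoting, is then a plan for $(f_0,f_1)$.

We may therefore assume that $f_1$ is empty or \eqref{eq:demote} fails for every $N$, and we declare $\theta$ not demoting. Condition \eqref{eq:demote} is automatic for closed $\theta$. So if $f_1$ is non-empty, then $\theta$ is open and all its children have type $\ge$.

\emph{Leaves and Boolean connectives.} For a leaf, use Proposition~\ref{prop:basic}(i). For a conjunction, give both children the pair $(f_0,f_1)$. For $\alpha\vee\beta$, let $M^\ell_\theta$ be the set of $i\in\dom f_\ell$ such that $\alpha$ holds at $(i,f_\ell(i))$. Give $\alpha$ the restriction of $f_\ell$ to this set, and give $\beta$ the rest. These are demand functions by Proposition~\ref{prop:basic}(iii), and the pairs are admissible.

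\emph{Freeze quantifier.} For $x.\alpha$, give $\alpha$ the functions $i\mapsto f_\ell(i)[x\leftarrow i]$. They are monotone demand functions. If $f_1$ is non-empty, the supremum of the new level-1 function is $f_1^*[x\leftarrow\infty]$, so the pair is admissible.

\emph{Modalities.} Apply Lemma~\ref{lem:stops} to each $f_\ell$ to get $M^\ell$, $K^\ell$ and $g^\ell$, and set $M^\ell_\theta=M^\ell$. On level $\ell$, give each child the restriction of $g^\ell$ to the positions of $K^\ell$ at which (P1) calls for that child. These are monotone demand functions, by (a) and (b).

To check admissibility, suppose $f_1$ is non-empty. We have $g^1\le f_1^*$ everywhere, and $f_1(i)\le g^1(i+d)$ for $i>1$ in $\dom f_1$. Thus $\sup g^1=f_1^*$. Also $g^0\le f_1^*$ everywhere.

We claim that $M^1$ is infinite if $d=-1$. Otherwise let $m=\max M^1$, or $m=0$ if $M^1$ is empty. In the latter case $\theta$ is weak, by (c). Every position $j\ge m$ lies in $\Scan_{M^1}(i)$ for all large $i\in\dom f_1$, so $g^1(j)=f_1^*$. By (a), $\theta$ holds at $(i,f_1^*)$ for all $i>m$. This is \eqref{eq:demote}, which we have excluded.

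It follows that, in either direction, each position lies in $\Scan_{M^1}(i)$ for only finitely many $i$. So $g^1$ has ordinary values, and the pairs given to the children are admissible. It also follows that finitely many exceptional positions for the children affect only finitely many $i\in\dom f_1$. The induction hypothesis therefore yields (P1). If $\theta$ is weak, or if on both levels every $i\in\dom f_\ell$ has an element of $M^\ell$ beyond it, we set $C_\theta=\emptyset$ and are done.

\emph{Checkpoints.} In the remaining case, (c) shows that $\rho$ is infinite and $\theta=\alpha\until\beta$ is open and of type $\ge$. Let $\ell=1$ if $f_1$ is non-empty, and $\ell=0$ otherwise. Put $h=\sup f_\ell$. All values of $f_0$, $f_1$ and $g^0$ are at most $h$. We define a monotone function $u$ with an infinite domain, ordinary values and supremum $h$, such that $\beta$ holds at $(j,u(j))$ for all $j\in\dom u$.
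\begin{itemize}
\item If $M^1$ is infinite, let $u$ be the restriction of $g^1$ to $M^1$.
\item Otherwise some $i\in\dom f_\ell$ has no element of $M^\ell$ beyond it. We have $\sup_{j>i}g^\ell(j)=h$, since $g^\ell$ is monotone and $f_\ell(i')\le g^\ell(i'+1)$ for all $i'\in\dom f_\ell$. Choose ordinary valuations $\nu_1\le\nu_2\le\cdots$ with supremum $h$. By (c), there are $j_1<j_2<\cdots$ such that $\beta$ holds at $(j_m,\nu_m)$. Put $u(j_m)=\nu_m$.
\end{itemize}
Give $\beta$ the function $u$ on level~1, and keep its level-0 function. This pair is admissible. We still obtain (P1), because $u$ replaces the previous function only when $M^1$ is finite.

By induction there is an $N$ such that the plan for $\beta$ proves $(\beta,1,j,\nu)$ for all $j\ge N$ in $\dom u$ and all $\nu\le u(j)$. Let $Z_\theta=\{x:h(x)=\infty\}$. For every position $c$, the valuation $h[Z_\theta\leftarrow c]$ is ordinary and at most $h$. So it is at most $u(j)$ for all large $j\in\dom u$. We can thus choose $N\le c_1<c_2<\cdots$ in $\dom u$ with
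\[
h[Z_\theta\leftarrow c_m]\le u(c_{m+1})\qquad\text{for all }m.
\]
Let $C_\theta=\{c_1,c_2,\ldots\}$. Then (P3) holds. Every ordinary $\nu\le h$ satisfies $\nu[Z_\theta\leftarrow c_m]\le u(c_{m+1})$, so (P2) holds on both levels.
\end{proof}

Apply Lemma~\ref{lem:complete} with $\dom f_0=\{1\}$ and $f_1$ empty. With Lemma~\ref{lem:sound}, this gives the following.

\begin{corollary}\label{cor:plan}
For a closed UPTL formula $\varphi$, we have $\rho\in L(\varphi)$ iff some plan on $\rho$ proves $(\varphi,0,1,\emptyset)$.
\end{corollary}

\subsection{From Plans to Timed Automata}\label{sec:ta}

Once a plan is fixed, only universal branching remains. The timing conditions then concern paths in a graph of bounded width.

Let $Q$ be a finite set. Consider timed words annotated with a directed graph on $Q\times\dom(\rho)$, whose edges join equal or adjacent positions. Some vertices are marked as \emph{sources} and some as \emph{targets}. The annotation at position $j$ lists the sources and targets at $j$, the edges within $j$, and the edges between $j-1$ and $j$.

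\begin{lemma}\label{lem:paths}
For each $\sim$ and $c$, there is a timed automaton with $O(|Q|)$ clocks and $2^{O(|Q|^2)}$ locations that accepts exactly the annotated words with the following property: $\tau_i-\tau_p\sim c$ whenever there is a path from a source at position $p$ to a target at position $i$.
\end{lemma}

\begin{proof}
It suffices to check the pairs with $p\le i$. The other pairs are checked by a second copy of the construction, in which the edges are reversed, sources and targets are exchanged, and the inequality is multiplied by $-1$.

The automaton guesses a reflexive and transitive relation $L_j\subseteq Q\times Q$ at each position $j$. It checks that $L_j$ contains the edges within $j$. It also checks that $(q,q')\in L_j$ whenever, for some $k=j\pm1$, there are edges $(q,j)\to(r,k)$ and $(r',k)\to(q',j)$ with $(r,r')\in L_k$. These conditions involve only adjacent positions.

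The family $L^*_j=\{(q,q'):\text{there is a path from }(q,j)\text{ to }(q',j)\}$ satisfies the conditions. It is contained in every family that does, by induction on the length of a path. Indeed, cut the path at its visits to position $j$. Each piece is an edge within $j$, or it leaves to an adjacent position and returns from that same position.

Put $A_0(q)=\emptyset$. Let $A_j(q')$ be the union, over all $q$ with $(q,q')\in L_j$, of
\begin{itemize}
\item the set $\{j\}$, if $(q,j)$ is a source, and
\item the sets $A_{j-1}(r)$, for all edges $(r,j-1)\to(q,j)$.
\end{itemize}
For $L=L^*$, the set $A_j(q')$ consists exactly of the positions $p\le j$ of sources that have a path to $(q',j)$. To see this, cut such a path at its first visit to position $j$. Any other permitted guess can only enlarge these sets. It is therefore correct to require $\tau_j-\tau_p\sim c$ for every target $(q,j)$ and every $p\in A_j(q)$.

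For an upper bound only $\min A_j(q)$ matters, and for a lower bound only $\max A_j(q)$. These extrema obey the same recurrence, with $\min$ or $\max$ in place of union. So at most $|Q|$ positions need to be stored at a time. Each is represented by a clock that was reset there, and one spare clock is available for the current position. The location records $L_j$, the clock (if any) attached to each $q$, and the order in which the clocks were reset. Each required inequality is then a guard on one clock, or the test $0\sim c$ if $p=j$.
\end{proof}

\subsubsection{The Graph of a Plan}

Let $\varphi$ have $n$ nodes. The set $Q$ contains a state $\langle\theta,\ell\rangle$ for each node and level, and a state $[\theta,\ell]$ for each modality and level. It also contains two states $\theta'$ and $\theta''$ for each Until of type $\ge$. Thus $|Q|=O(n)$.

A plan determines the following edges, some of which \emph{freeze} variables. Edges that would leave the word are omitted.
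\begin{enumerate}
\item Let $\bar\ell=0$ if $\theta$ is demoting, and $\bar\ell=\ell$ otherwise. If $\theta$ is a Boolean combination or a freeze quantifier, $(\langle\theta,\ell\rangle,i)$ has an edge to $(\langle\gamma,\bar\ell\rangle,i)$ for each child $\gamma$ that the plan must prove. The edge leaving $x.\alpha$ freezes $x$. If $\theta$ is a modality, there is an edge to $([\theta,\bar\ell],i+d)$.
\item If $j\in M^\ell_\theta$, then $([\theta,\ell],j)$ has edges to $(\langle\gamma,\ell\rangle,j)$ for $\gamma\in\Stop(\theta)$. Otherwise it has edges to $(\langle\gamma,\ell\rangle,j)$ for $\gamma\in\Go(\theta)$, and to $([\theta,\ell],j+d)$.
\item Let $\theta=\alpha\until\beta$ have type $\ge$. If $j\in C_\theta$, there is an edge $([\theta,\ell],j)\to(\theta',j)$ that freezes $Z_\theta$, and there are edges $(\theta',j)\to(\theta'',j+1)$ and $(\theta'',j)\to(\langle\beta,1\rangle,j)$. If $j\notin C_\theta$, there is an edge $(\theta'',j)\to(\theta'',j+1)$.
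\end{enumerate}

The \emph{root} is $(\langle\varphi,0\rangle,1)$. Unwinding the definition in Section~\ref{sec:plans} shows that the tuples $(\theta,\ell,i,\nu)$ that the plan must prove correspond to paths from the root to $(\langle\theta,\ell\rangle,i)$. Here $\nu(x)$ is the position at which the path last freezes $x$. Hence the plan proves $(\varphi,0,1,\emptyset)$ iff the set $V$ of reachable vertices satisfies three conditions.
\begin{enumerate}
\item[(G1)] For each vertex of $V$ that belongs to a leaf $\top$, $\bot$, $a$ or $\neg a$, that leaf holds at the position of the vertex.
\item[(G2)] (P3) holds for each vertex $(\langle\theta,\ell\rangle,i)\in V$ in which $\theta$ is a modality.
\item[(G3)] Suppose a path starts in $V$ with an edge at position $p$ that freezes $x$, does not freeze $x$ again, and ends at a leaf $T-x\sim c$ at position $i$. Then $\tau_i-\tau_p\sim c$.
\end{enumerate}

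\subsubsection{Worst Case Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The automaton first guesses the flags, the sets $Z_\theta$, and which sets $C_\theta$ are non-empty. At each position it guesses membership in the sets $M^\ell_\theta$ and $C_\theta$. It also guesses the part at that position of a set $V$ of vertices. It checks that $V$ contains the root, is closed under edges, and satisfies (G1)--(G3). Such a $V$ exists iff the set of reachable vertices satisfies (G1)--(G3).

Closure under edges and (G1) are local conditions. Condition (G2) needs one bit for each modality and level. For a Since, the bit records whether an element of $M^\ell_\theta$ has been seen. For an Until, it records whether one is awaited, and a B\"uchi or final condition ensures that every wait ends. One more B\"uchi condition ensures that each non-empty $C_\theta$ is infinite.

For (G3), apply Lemma~\ref{lem:paths} once for each leaf $T-x\sim c$, to the graph without the edges that freeze $x$. The sources are the end points of those deleted edges that start in $V$. The targets are the vertices of the leaf. Freezing edges do not change the position, so this is exactly (G3).

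The product has $O(n^2)$ clocks and $2^{O(n^3)}$ locations, and up to sign its constants are those of $\varphi$. By Corollary~\ref{cor:plan} it accepts $L(\varphi)$. Its locations and regions have descriptions of polynomial size, and its transitions can be recognised in polynomial space. The region automaton can thus be searched on the fly in non-deterministic polynomial space, and Savitch's theorem completes the proof.
\end{proof}

Taking the product of a timed automaton with the automaton for $\neg\varphi$ gives the following.

\begin{corollary}
Model checking timed automata against UPTL formulae is \pspace-complete.
\end{corollary}

\section{Sharing and Recursion}\label{sec:limits}

Lemma~\ref{lem:complete} uses the fact that each node has a single parent. We now show that this cannot be avoided.

A \emph{shared} formula is given by an acyclic syntax graph, and its size counts each node once. A \emph{recursive} formula is given by a finite syntax graph in which every cycle passes through a modality. We interpret it over finite words, as the least solution of the semantic clauses. In both cases, a constraint is open in a node if it can be reached from that node without crossing a quantifier for its variable. As before, every node must have a type.

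\begin{theorem}\label{thm:dag}
Over finite and over infinite words, satisfiability of shared UPTL formulae is \pspace-complete for one variable, and \expspace-complete for two or more variables. The \expspace{} lower bound needs no past modalities.
\end{theorem}

\begin{theorem}\label{thm:rec}
Satisfiability of recursive UPTL formulae is undecidable (a) for two variables without past modalities, and (b) for one variable with past modalities.
\end{theorem}

The one-variable statements are proved in the appendix. The two-variable lower bounds share one encoding.

\subsection{Encoding Tilings with Two Variables}

An instance of the tiling problem consists of a finite set of tiles, horizontal and vertical compatibility relations, an initial tile and a final tile. A \emph{tiling} is a finite rectangular array that respects both relations, with the initial tile at the top left and the final tile at the bottom right. The existence of a tiling is undecidable. The existence of a tiling of width $2^n$, for $n$ given in unary, is \expspace-complete (see \cite{vEB97}).

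We list the cells row by row and number them $t=0,1,\ldots$. Each cell is written as a separator $\#$, then a block of $A$-events, then a block of $B$-events. Each block contains exactly one marked event, written $\hat A$ or $\hat B$. The word finishes with one more separator, marked $\mathit{end}$. Each letter of cell $t$ also records whether the cell opens a row, and a \emph{label} $\delta(t)$. The label consists of the tile and a flag $\mathit{last}$ for the last cell of a row.

Measure time from the first separator. An $A$-event of cell $t$ at time $3t+1+p$ has \emph{offset} $p$, and a $B$-event at time $3t+2+q$ has offset $q$. Let $p_t$ and $q_t$ be the offsets of the two marked events. We impose the following local conditions.
\begin{enumerate}
\item[(L1)] The word has the above shape, and the horizontal relation and the two corner conditions hold.
\item[(L2)] Consecutive separators are exactly 3 units apart. If $t$ opens a row, then $p_t=0$. If $t$ is not last in its row, then $p_{t+1}=q_t$.
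\end{enumerate}
Condition (L1) is an LTL property. Each part of (L2) says that the next event of some kind $e$ comes exactly $c\in\{1,2,3\}$ units after a given event. This is expressed by the UPTL formula
\begin{equation}\label{eq:exact}
x.(\neg e\until(e\wedge T-x\le c))\ \wedge\ x.(\neg e\until(e\wedge T-x\ge c)).
\end{equation}

Call two labels \emph{compatible} if their tiles are vertically compatible and their flags agree. For \emph{every} cell $s$ and \emph{every} cell $t$ of the following row, we require:
\begin{enumerate}
\item[(C1)] $p_t<p_s$ or $q_t\le q_s$;
\item[(C2)] $p_t>p_s$ or $q_t\ge q_s$;
\item[(C3)] $p_t<p_s$ or $q_t<q_s$, unless $\delta(s)$ and $\delta(t)$ are compatible.
\end{enumerate}

\begin{lemma}\label{lem:tiling}
A word satisfying (L1), (L2) and (C1)--(C3) encodes a tiling. Conversely, every tiling has such an encoding in which all blocks have the same set of offsets.
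\end{lemma}
\begin{proof}
The first cells of two adjacent rows both have $p=0$. Suppose that $p_s=p_t$ for two cells in the same column of these rows. Then (C1) and (C2) give $q_s=q_t$, and (C3) shows that the labels are compatible. So either both rows end here, or by (L2) the next two cells again have the same $p$. By induction, the rows have equal length and are vertically compatible.

Conversely, take a tiling of width $w$. Put $u_0=0$ and $u_{k+1}=(1-u_k)/2$. These are distinct numbers in $[0,1/2]$. Give every block the offsets $u_0,\ldots,u_w$. In column $k\in\{0,\ldots,w-1\}$, mark $p=u_k$ and $q=u_{k+1}$. Then (L2) holds, and $q$ is a strictly decreasing function of $p$. This gives (C1) and (C2), and it gives (C3) for cells in different columns. Cells in the same column have compatible labels.
\end{proof}

It remains to express (C1)--(C3). For these three conditions, let $(\sim,\sim_1,\sim_2)$ be $(\le,<,\le)$, $(\ge,>,\ge)$ and $(\le,<,<)$, respectively. For a kind $e$ of separator and an integer $D\ge1$, define
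\begin{align*}
\mathsf{start}(\theta)&=\neg\#\until\bigl(\hat A\wedge x.(\neg\#\until(\hat B\wedge y.(\neg\#\until(\#\wedge\theta))))\bigr),\\
\hop_{e,D}(\theta)&=\neg e\until\bigl(A\wedge T-x\sim3D\wedge x.(\neg\#\until(B\wedge T-y\sim 3D\wedge y.(\neg\#\until(e\wedge\theta))))\bigr),\\
\mathsf{test}&=\bigl(\neg\#\until(\hat A\wedge T-x\sim_1 3)\bigr)\vee\bigl(\neg\#\until(\hat B\wedge T-y\sim_2 3)\bigr).
\end{align*}
For (C3) we make one copy for each label $\delta$, and add to $\mathsf{test}$ the disjunct ``$\delta$ is compatible with the current label''. Within one copy, all constraints have the same type.

At the separator that opens cell $t$, say that a valuation \emph{carries} $(p,q)$ if $x$ and $y$ point to an $A$-event and a $B$-event of cell $t-1$ with offsets $p$ and $q$. The formulae behave as follows.
\begin{itemize}
\item At the separator of cell $s$, the formula $\mathsf{start}(\theta)$ evaluates $\theta$ at the next separator, carrying $(p_s,q_s)$.
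\item Suppose the next $e$-separator is $D$ cells ahead. Then $\hop_{e,D}(\theta)$ evaluates $\theta$ there. It replaces $(p,q)$ by any offsets $(p',q')$ present in the cell before that separator with $p'\sim p$ and $q'\sim q$.
\item At the separator of cell $t$, the formula $\mathsf{test}$ says that $p_t\sim_1p$ or $q_t\sim_2q$.
\end{itemize}
A hop can only make a later test harder. So if $\mathsf{start}$ at cell $s$ is followed by hops to cell $t$ and a successful test, then the corresponding condition holds for $s$ and $t$. Conversely, if all blocks have the same offsets, every hop can keep $(p,q)$ unchanged.

It now suffices to build a formula $\Up$ that hops to the start of the next row, and then hops to and tests every cell of that row. We require $\mathsf{start}(\Up)$ at the separator of every cell $s$, for (C1), for (C2), and for the copy of (C3) belonging to $\delta(s)$. By Lemma~\ref{lem:tiling}, these requirements together with (L1) and (L2) are satisfiable iff a tiling exists.

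\subsection{Two Variables with Sharing}

\begin{proof}[Proof of Theorem~\ref{thm:dag} for two or more variables]
For the upper bound, unfold the graph into a tree of exponential size and apply Theorem~\ref{thm:main}.

For the lower bound, let the width be $2^n$. Give each separator a \emph{height} in $\{0,\ldots,n\}$, and let $\#_k$ denote a separator of height at least $k$. Add two LTL conditions to (L1). First, the separators of height $n$ are those that open a row, together with the final one. Second, for $k<n$, exactly one $\#_k$ lies strictly between any two consecutive $\#_{k+1}$. Then consecutive $\#_k$ are $2^k$ cells apart, and every row has $2^n$ cells. With $\hop_k=\hop_{\#_k,2^k}$, define
\begin{align*}
\Down_0&=\mathsf{test}, & \Down_{k+1}&=\Down_k\wedge\hop_k(\Down_k),\\
\Up_n&=\mathit{end}\vee\Down_n, & \Up_k&=(\#_{k+1}\wedge\Up_{k+1})\vee(\neg\#_{k+1}\wedge\hop_k(\Up_{k+1})).
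\end{align*}
At a $\#_k$, the formula $\Up_k$ hops to the first $\#_n$ at or after the current position. The formula $\Down_k$ tests the $2^k$ cells that start at the current position. So $\Up=\Up_0$ is as required. With sharing and binary constants, the whole formula has polynomial size. For infinite words, require that $\mathit{end}$ occurs and is followed only by a fresh padding letter.
\end{proof}

\subsection{Two Variables with Recursion}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(a)]
Let $\mathit{row}$ hold at the separators that open a row and at the final separator. With $\hop=\hop_{\#,1}$, define
\[
\Up=(\mathit{row}\wedge(\mathit{end}\vee\Down))\vee(\neg\mathit{row}\wedge\hop(\Up)),\qquad
\Down=\mathsf{test}\wedge(\mathit{last}\vee\hop(\Down)).
\]
This $\Up$ is as required, for rows of any width.
\end{proof}

Recall from \cite{KMMP23} that an \atau{} is a one-way alternating timed automaton whose locations are split into two classes. One class uses only upper bounds, the other uses only lower bounds, and every transition between the classes resets all clocks. It is very weak if its only cycles are self-loops without resets.

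\begin{corollary}
Over finite words, emptiness of two-clock \atau{} is undecidable. For very weak two-clock \atau{} that need not be tree-shaped, it is \expspace-hard.
\end{corollary}
\begin{proof}
Apply the standard translation \cite{OW07,KMMP23} to the two formulae above. The modalities become locations, the weak ones accepting, and the freeze quantifiers become resets. The locations for (C2) and for the second conjunct of \eqref{eq:exact} form the lower-bound class. They are entered only through closed formulae, so both clocks may be reset on entry. For the shared formula, the only cycles are self-loops without resets. Its transition formulae have polynomial size, because each equation for $\Up_k$ or $\Down_{k+1}$ has only one recursive occurrence outside a modality.
\end{proof}

\section{Discussion and Conclusion}\label{sec:disc}

Theorem~\ref{thm:main} extends the \pspace{} bound of \cite{KMMP23} to past modalities and determines the complexity of the logic shown decidable in \cite{HKMMP25}. Theorems~\ref{thm:dag} and~\ref{thm:rec} show that the structural hypotheses on the automata in \cite{KMMP23} are needed. With two clocks, dropping the tree shape makes emptiness \expspace-hard, and dropping very weakness makes it undecidable. The remaining recursive case, one clock without past, is shown there to be in \pspace.

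Three questions remain. (i)~Our lower bound for shared formulae uses binary constants, and we do not know the complexity for two variables with unary constants. (ii)~We do not know whether linearly many clocks suffice in Theorem~\ref{thm:main}. (iii)~Our plans rely on discrete positions, so the proof does not cover the continuous semantics.

\appendix

\section{Proof of Theorem~\ref{thm:dag} for One Variable}

Hardness again comes from LTL. For the upper bound, define plans on the nodes of the syntax graph. Neither Lemma~\ref{lem:sound} nor Section~\ref{sec:ta} uses the tree shape. So it suffices to find a plan whenever $\varphi$ holds at position~1. We declare every node demoting, so that only level~0 matters.

Process the nodes so that parents come before their children. Each node $\theta$ receives \emph{requests} $(j,\nu)$ at which it holds, finitely many for each position $j$. The root receives $(1,\emptyset)$. Valuations of one variable are totally ordered, so we can let $f_\theta(j)$ be the hardest valuation requested at $j$. This demand function need not be monotone, but its values form a chain.

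Boolean connectives and freeze quantifiers pass requests to their children as on level~0 in the proof of Lemma~\ref{lem:complete}. For a modality, apply Lemma~\ref{lem:stops} to $f_\theta$ and put $M^0_\theta=M$. For each $j\in K$, send the request $(j,g(j))$ to the children that (P1) calls for.

Set $C_\theta=\emptyset$ unless case (c) of Lemma~\ref{lem:stops} arises for some $i$. In that case $\theta=\alpha\until\beta$, and $g(j)$ is non-decreasing for $j>i$ by \eqref{eq:harder}. Its supremum is $\infty$. Otherwise $g$ would eventually be constant and ordinary, and (c) would give an element of $M$ beyond $i$. So by (c) we can choose $c_1<c_2<\cdots$ such that $\beta$ holds at $(c_{m+1},x\mapsto c_m)$ for all $m$. Take these positions as checkpoints, put $Z_\theta=\{x\}$, and send the additional requests $(c_{m+1},x\mapsto c_m)$ to $\beta$.

By induction from the leaves, the plan proves $(\theta,\ell,j,\nu)$ for both levels $\ell$, all $j\in\dom f_\theta$ and all ordinary $\nu\sqsubseteq f_\theta(j)$. In particular it proves $(\varphi,0,1,\emptyset)$. \qed

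\section{Proof of Theorem~\ref{thm:rec}(b)}

We reduce from the tiling problem, with one event for each cell. A letter records the tile, whether the cell opens a row, and whether it lies in the bottom row. An LTL formula checks these flags, the horizontal relation and the corners. One-variable formulae such as \eqref{eq:exact} express three timing conditions:
\begin{itemize}
\item the time stamps are strictly increasing;
\item consecutive rows start exactly one unit apart;
\item the last event comes less than one unit after the start of the bottom row.
\end{itemize}
Thus each row lies in its own half-open unit interval. With $(a,b)$ ranging over the vertically compatible pairs of tiles, define
\begin{align*}
\mathsf{Fw}&=\mathit{bottom}\vee\bigvee_{(a,b)}x.\fut\bigl(b\wedge T-x\le1\wedge x.\once(a\wedge T-x\le-1\wedge\nex\,\mathsf{Fw})\bigr),\\
\mathsf{Bw}&=x.\once\bigl(T-x\le-1\wedge x.\fut(T-x\le1\wedge(\glob\bot\vee\nex\,\mathsf{Bw}))\bigr).
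\end{align*}
Every node of these two formulae has type $\le$. We require $\mathsf{Fw}$ at position~1, and $\mathsf{Bw}$ at the start of the second row if there is one.

One unfolding of $\mathsf{Fw}$ at position $i$ chooses $j$ and $k$ with $\tau_k\le\tau_j-1\le\tau_i$, and continues at $k+1$. So $k\le i$. If $k=i$, then $\tau_j=\tau_i+1$ and the tiles at $i$ and $j$ are vertically compatible. In the least solution, finitely many unfoldings must lead to the bottom row. Each advances by at most one position, so the case $k=i$ occurs for every $i$ before the bottom row. Hence each such event has a compatible event exactly one unit later.

Likewise, one unfolding of $\mathsf{Bw}$ at $i$ chooses $j$ and $k$ with $\tau_k\le\tau_j+1\le\tau_i$. It stops if $k$ is the last position, and otherwise continues at $k+1$. By the same argument, every event after the first row has an event exactly one unit earlier.

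Adding one time unit is therefore an order-preserving bijection from each row to the next, and it respects the vertical relation. So the word encodes a tiling. Conversely, given a tiling of width $w$, place the cell in row $r$ and column $m\in\{0,\ldots,w-1\}$ at time $r+m/w$. Both formulae then hold, by choosing $k=i$ in every unfolding. \qed

\end{document}
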